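\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Haar}{\mathfrak{m}}
\newcommand{\FS}{\mathrm{FS}}

\title[Algebraic flows of arbitrary dimension]{Limit sets and equidistribution of algebraic flows of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the image of an algebraic variety of dimension $q$ in a commutative complex Lie group, compact or not. Its limit set is a union of translated closed real Lie subgroups depending on at most $2q-2$ real parameters, and this bound is optimal. The normalized volume of the variety in large balls converges to an average of Haar measures of such translates. This extends theorems of Ullmo-Yafaev and Dinh-Vu from curves to all dimensions. In a compact torus we compute the limit measure, which need not be a finite combination of Haar measures.
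\end{abstract}

\maketitle

\noindent
{\bf MSC 2020:} 32H, 14P10, 37A17

\medskip\noindent
{\bf Keywords:} algebraic flow, equidistribution, Haar measure, semi-algebraic set.

\section{Introduction}

Let $\T=\E/\Gamma$ be a connected commutative complex Lie group, where $\E$ is a Hermitian vector space of dimension $n$ and $\Gamma\subset\E$ is a discrete subgroup. We write $\pi:\E\to\T$ for the quotient map and $L$ for the real span of $\Gamma$. For a real subspace $V$ of $L$, the closure $\T_V$ of $\pi(V)$ is a compact real torus.

Let $X\subset\E$ be an irreducible complex algebraic set of dimension $q\geq1$. Its {\it limit set} $\Lambda_X$ consists of the cluster values of $\pi(x)$ as $x\in X$ goes to infinity, so that $\overline{\pi(X)}=\pi(X)\cup\Lambda_X$. Ullmo and Yafaev \cite{UY} asked for a description of this set and of the asymptotic distribution of $\pi(X)$. They answered both questions for curves in the compact case. Dinh and Vu \cite{DV} did so for curves in an arbitrary $\T$: the limit set is then a finite union of translated connected closed real Lie subgroups, which may be non-compact.

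In higher dimension, Peterzil and Starchenko \cite{PS} proved that for $\T$ compact, $\Lambda_X$ is a finite union of sets $\pi(C)+\T_V$ with $C$ complex algebraic of dimension at most $q-1$. Dembner and Spink \cite{DS} extended this to the case where $L$ is a complex subspace. For a general $\Gamma$, they obtained such a decomposition with $C$ semi-algebraic of real dimension at most $2q-1$. This last result does not use the complex structure, and for $q=1$ it is weaker than the theorem of Dinh-Vu. Our first theorem contains all these decompositions. It involves the following families.

\begin{definition}\label{d:family}
A {\it $q$-family} is a pair $(V,C)$, with $V$ a non-zero real subspace of $L$, of one of the following two kinds.
\begin{enumerate}
\item[(a)] The space $V$ is complex and $C\subset\E$ is a complex algebraic set of dimension at most $q-1$. For $c\in C$, we put $G_{V,c}:=\pi(c)+\T_V$.
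\item[(b)] The set $C\subset\E\times(V\setminus iL)$ is semi-algebraic of real dimension at most $2q-2$. For $c=(a,v)\in C$, we put $G_{V,c}:=\pi(a+\C v)+\T_V$.
\end{enumerate}
\end{definition}

In case (b), since $iv\notin L$, the map $(\sigma,z)\mapsto\pi(a+i\sigma v)+z$ is a proper embedding of $\R\times\T_V$ with image $G_{V,c}$. Thus $G_{V,c}$ is always a translated connected closed real Lie subgroup, and it contains the image of a complex affine line. We denote by $\Haar_{V,c}$ its Haar measure, normalized by the probability Haar measure of $\T_V$ and, in case (b), by $d\sigma$.

\begin{theorem}\label{t:closure}
For $\T$ and $X$ as above, there are finitely many $q$-families $(V_j,C_j)$, depending on $\Gamma$ only through $L$, such that
$$\Lambda_X=\bigcup_j\ \bigcup_{c\in C_j}G_{V_j,c}.$$
\end{theorem}

For $q=1$ the sets $C_j$ are finite and we get \cite[Th.\,1.1]{DV}. When $L$ is complex, families of the second kind are empty and we get the complex algebraic decompositions of \cite{PS,DS}. In general, the lines $a+i\R v$ sweep out the sets of dimension at most $2q-1$ of \cite{DS}. We will see in Section \ref{s:examples} that the number $2q-2$ cannot be lowered, and that the theorem becomes false if the direction $v$ is not allowed to vary.

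Our main result concerns the distribution of the flow. Let $B_R$ be the ball $\{|x|\leq R\}$ in $\E$ and let $\vol$ be the volume measure of $X$. Weak convergence is tested on continuous functions with compact support. We leave aside the case $\Lambda_X=\varnothing$, in which $\pi$ is proper on $X$ and no normalization is needed.

\begin{theorem}\label{t:measure}
Assume that $\Lambda_X\neq\varnothing$. There are a rational number $1\leq\alpha\leq2q$ and an integer $0\leq\beta\leq2q-1$ such that
$$\mu_R:=\frac1{R^\alpha(\log R)^\beta}\,\pi_*\big(\vol|_{X\cap B_R}\big)$$
converges weakly, as $R\to\infty$, to a non-zero Radon measure $\mu$ supported by $\Lambda_X$. Moreover, there are finitely many $q$-families $(V_j,C_j)$ and positive measures $\nu_j$ on $C_j$ such that
$$\mu=\sum_j\int_{C_j}\Haar_{V_j,c}\,d\nu_j(c).$$
The data $\alpha,\beta,V_j,C_j,\nu_j$ depend on $\Gamma$ only through $L$.
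\end{theorem}

For $q=1$, this is the version for balls of the equidistribution theorems of \cite{UY,DV}. To our knowledge, the existence of the limit was not known for $q\geq2$, even in a compact torus. Every rational number in $[1,2q]$ occurs as $\alpha$, and $\beta$ can be positive.

For $\T$ compact the limit can be written down. Let $\overline X$ be the closure of $X$ in $\P(\E\oplus\C)$ and let $f:\widehat X\to\overline X$ be its normalization. Write $\sum d_jD_j$ for the pull-back of the hyperplane at infinity $\P(\E)$, the $D_j$ being distinct prime divisors. Let $V_j$ be the smallest complex subspace such that $f$ modulo $V_j$ has no pole along $D_j$. By restriction we get a rational map $r_j$ from $D_j$ to $\E/V_j\simeq V_j^\perp$. Let $\omega_\FS$ be the Fubini-Study form of $\P(\E)$, of mass $1$ on lines.

\begin{theorem}\label{t:compact}
If $\T$ is compact, then
$$\frac{\pi_*(\vol|_{X\cap B_R})}{\vol(X\cap B_R)}\ \longrightarrow\ \frac1{\deg X}\sum_jd_j\int_{y\in D_j}\Haar_{V_j,r_j(y)}\ f^*\omega_\FS^{q-1}\qquad\text{as }R\to\infty.$$
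For $X=\{z_1=z_2z_3\}\subset\C^3$ and $\Gamma=\Z[i]^3$, this limit is not a finite combination of Haar measures of translated real sub-tori.
\end{theorem}

The measure-theoretic conjecture of \cite{UY}, which is left aside in \cite{PS}, predicts, as we understand it, such a finite combination in every dimension. Theorem \ref{t:compact} disproves this statement and gives the formula that replaces it.

Theorem \ref{t:closure} is proved in Section \ref{s:closure}. The proof combines the asymptotic affine spaces of \cite{UY,PS}, the Baire category argument of \cite{PS} and the additional imaginary direction found for curves in \cite{DV}. Theorem \ref{t:measure} needs two further ingredients. In Section \ref{s:arcs}, we show that the volume of a semi-algebraic set is asymptotically an average of measures on arcs. Resolution of singularities is a classical tool for volume asymptotics, see e.g.\ \cite{BO,CT}; here it serves to produce the arcs. In Section \ref{s:measure}, we construct vector fields on $X$ which almost preserve the volume, and we deduce the invariance of the limit in the non-compact directions. Theorem \ref{t:compact} and the examples are in Section \ref{s:examples}. In Section \ref{s:unipotent}, we apply the arcs to non-commutative groups.

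\medskip\noindent
{\bf Notation.} Orthogonality refers to the real part of the Hermitian product. For a real subspace $V$, let $\Pi_V:\E\to V^\perp$ be the orthogonal projection; it is $\C$-linear when $V$ is complex. The sets $\E_A:=\{|\Pi_Lx|\leq A\}$ are called {\it tubes}. They are $\Gamma$-invariant, their images in $\T$ are compact, and every compact subset of $\T$ lies in one of these images.

For any real subspace $V\subset L$ and $a\in\E$, let $\Haar_{V,a}$ be the probability Haar measure of $\pi(a)+\T_V$. Let $\Gamma^*$ be the countable group of real linear forms on $\E$ which vanish on $L^\perp$ and are integral on $\Gamma$. The characters of $\T_V$ are induced by the $e^{2\pi i\ell}$ with $\ell\in\Gamma^*$, and such a character is trivial exactly when $\ell|_V=0$.

The {\it mean} of a bounded function $g$ on a half-line $(t_0,\infty)$ is $\lim_{\tau\to\infty}\tau^{-1}\int_{t_0}^\tau g\,dt$, when this limit exists. We refer to \cite{BCR} for semi-algebraic sets and to \cite{Ch} for volumes of analytic sets.

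\section{The limit set of an algebraic flow}\label{s:closure}

In this section, we prove Theorem \ref{t:closure}. The first two lemmas will also be used for Theorem \ref{t:measure}.

A {\it power arc} is a continuous map $\gamma:(t_0,\infty)\to\E$ of the form
$$\gamma(t)=\sum_\lambda t^\lambda w_\lambda+w_0+o(1)\quad\text{as }t\to\infty,$$
where $\lambda$ runs over a finite set of positive real numbers. The image of a power arc by a linear map is a power arc. A power arc either converges, or goes to infinity with a limit direction.

\begin{lemma}\label{l:Weyl}
Let $\gamma$ be a power arc and let $V$ be a subspace of $L$. Assume that $\Pi_V\gamma(t)\to a$ and that $\ell\circ\gamma$ is unbounded for every $\ell\in\Gamma^*$ with $\ell|_V\neq0$. Then for every $h\in\mathcal C_c(\T)$, the function $h\circ\pi\circ\gamma$ has mean $\langle\Haar_{V,a},h\rangle$. In particular, every point of $\pi(a)+\T_V$ is a cluster value of $\pi(\gamma(t))$.
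\end{lemma}
\proof
We have $\gamma=a+\gamma_1+o(1)$, where $\gamma_1:=\gamma-\Pi_V\gamma$ has values in $V$. By Weyl's criterion in $\T_V$, it suffices to show that $e^{2\pi i\ell\circ\gamma_1}$ has mean $0$ when $\ell\in\Gamma^*$ and $\ell|_V\neq0$. Here $\ell\circ\gamma_1=P+o(1)$, where $P$ is a finite combination of powers of $t$ with top exponent $\lambda>0$. Since $1/P'=O(t^{1-\lambda})$ and $P''/(P')^2=O(t^{-\lambda})$, an integration by parts gives $\int^\tau e^{2\pi iP}dt=o(\tau)$.
\endproof

\noindent
{\bf The parameter spaces.} Let $V$ be a subspace of $L$. If $V$ is complex, let $Z_V\subset V^\perp$ be the set of cluster values of $\Pi_Vx$ as $x\in X$ goes to infinity.

If $V$ is not complex, put $W:=V\cap iV$ and
$$\theta_V(x):=\frac{\Pi_Wx}{|\Pi_Wx|},\qquad \Sigma_V:=V^\perp\times\big\{v\in V\cap W^\perp:\ |v|=1\big\}.$$
Let $Z_V$ be the set of cluster values of $(\Pi_Vx,\theta_V(x))$ for $x\in X$ and $|\Pi_Wx|\to\infty$. This set is closed. It lies in $\Sigma_V$ because $\Pi_V\theta_V(x)=\Pi_Vx/|\Pi_Wx|$. Consider the flow
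$$\Phi_\sigma(a,v):=\big(a+\sigma\Pi_V(iv),v\big),\qquad\sigma\in\R,$$
on $V^\perp\times W^\perp$. It preserves $\Sigma_V$, and $\Pi_V(iv)\neq0$ on $\Sigma_V$. So it identifies $\Sigma_V$ with $\Sigma_V^0\times\R$, where $\Sigma_V^0:=\{(a,v)\in\Sigma_V:a\perp iv\}$. Let $Z_V^0$ be the set of points $(a,v)\in\Sigma_V^0$ such that $iv\notin L$ and the whole orbit of $(a,v)$ lies in $Z_V$.

\begin{lemma}\label{l:dimension}
Let $V\subset L$ be non-zero. If $V$ is complex, then $(V,Z_V)$ is a $q$-family of the first kind. Otherwise, $(V,Z_V^0)$ is a $q$-family of the second kind.
\end{lemma}
\proof
Suppose that $V$ is complex. The closure of the graph of $\Pi_V|_X$ in $\P(\E\oplus\C)\times V^\perp$ is an irreducible variety of dimension $q$. Its part at infinity has dimension at most $q-1$ and projects properly onto $Z_V$.

Suppose that $V$ is not complex. Let $S$ be the image of $X\setminus W$ by the map
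$$x\mapsto\big(\Pi_Vx,\ \theta_V(x),\ |\Pi_Wx|^{-1}\big).$$
It is semi-algebraic of dimension at most $2q$. The set $Z_V\times\{0\}$ is the part of $\overline S$ where the last coordinate vanishes, so it lies in $\overline S\setminus S$. Hence $Z_V$ is semi-algebraic of dimension at most $2q-1$, see \cite[Prop.\,2.8.13]{BCR}. The set $Z_V^0$ is semi-algebraic, and the flow maps $Z_V^0\times\R$ injectively into $Z_V$. Thus $\dim Z_V^0\leq2q-2$.
\endproof

\noindent
{\bf Profiles.} Let $v_1,\ldots,v_r$ be unit vectors of $L$, with $r\geq1$. Let $\kappa$ be the first index such that $iv_\kappa\notin L$, and put $\kappa:=\infty$ if there is none. Define subspaces of $L$ by $V_0:=0$ and
$$V_j:=V_{j-1}+\C v_j\ \text{ for }j<\kappa,\qquad V_j:=V_{j-1}+\R v_j\ \text{ for }j\geq\kappa.$$
We call $P=(v_1,\ldots,v_r,a)$ a {\it profile} if there is a sequence of points $x\in X$ along which
\begin{equation}\label{e:profile}
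|\Pi_{V_{j-1}}x|\to\infty,\qquad\frac{\Pi_{V_{j-1}}x}{|\Pi_{V_{j-1}}x|}\to v_j\quad(1\leq j\leq r),\qquad\Pi_{V_r}x\to a.
\end{equation}
In this case $v_j\perp V_{j-1}$, and so $r\leq2n$.

\begin{lemma}\label{l:upper}
Every point of $\Lambda_X$ belongs to $\pi(a)+\T_{V_r}$ for some profile.
\end{lemma}
\proof
Take a sequence in $X$ going to infinity along which $\pi(x)$ converges to the given point. Then $\Pi_Lx$ is bounded. Suppose that $V_{j-1}$ has been constructed. If $\Pi_{V_{j-1}}x$ is unbounded, we extract a subsequence along which it goes to infinity with a limit direction $v_j$. This vector is in $L$ because $\Pi_L\Pi_{V_{j-1}}x=\Pi_Lx$ is bounded. Otherwise, we put $r:=j-1$ and extract a subsequence along which $\Pi_{V_r}x$ has a limit $a$. Since $\pi(x)\in\pi(\Pi_{V_r}x)+\T_{V_r}$, the conclusion follows.
\endproof

The next statement is essentially the result of \cite{DV} for one branch of a curve. We give a direct proof, since we need the arcs $\gamma_\sigma$.

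\begin{proposition}\label{p:lower}
Let $(v_1,\ldots,v_r,a)$ be a profile.
\begin{enumerate}
\item[(1)] If $\kappa=\infty$, then $\pi(a)+\T_{V_r}\subset\Lambda_X$.
\item[(2)] If $\kappa\leq r$, then $\pi(a+\C v_\kappa)+\T_{V_r}\subset\Lambda_X$. Moreover, for each $\sigma\in\R$ there is a power arc $\gamma_\sigma$ in $X$ such that
$$\Pi_{V_{\kappa-1}}\gamma_\sigma(t)=tv_\kappa+o(t)\quad\text{and}\quad\Pi_{V_r}\gamma_\sigma(t)\to a+\sigma\Pi_{V_r}(iv_\kappa).$$
\end{enumerate}
\end{proposition}
\proof
The quantities in \eqref{e:profile} are semi-algebraic functions of $x$. By curve selection, \eqref{e:profile} holds along a semi-algebraic arc $\gamma(t)\in X$, $t\to\infty$. For large $t$, this arc is a convergent Puiseux series $\sum t^\lambda w_\lambda$ with exponents bounded from above. The series converges for large complex $t$ as well, with any determination of the argument, and its sum stays in $X$ by analytic continuation.

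Let $\lambda_j$ be the top exponent of $\Pi_{V_{j-1}}\gamma$. Then $v_j$ is a positive multiple of $\Pi_{V_{j-1}}w_{\lambda_j}$. It follows that $\lambda_1>\cdots>\lambda_r>0$ and that $w_{\lambda_j}$ can replace $v_j$ in the definition of $V_j$. We also have $w_\lambda\in V_{j-1}$ for $\lambda>\lambda_j$, $w_\lambda\in V_r$ for $\lambda>0$, and $\Pi_{V_r}w_0=a$. Below, $\ell$ is an element of $\Gamma^*$ with $\ell|_{V_r}\neq0$ and $j$ is the first index with $\ell|_{V_j}\neq0$.

\smallskip
(1) Put $\gamma_\sigma(t):=\sum t^\lambda e^{i\lambda\sigma}w_\lambda$ for $\sigma\in\R$. Since $V_r$ is complex, $\Pi_{V_r}\gamma_\sigma\to a$. The coefficient of $t^{\lambda_j}$ in $\ell\circ\gamma_\sigma$ is $\ell(e^{i\lambda_j\sigma}w_{\lambda_j})$, which vanishes only for countably many $\sigma$. As $\Gamma^*$ is countable, Lemma \ref{l:Weyl} applies to some $\gamma_\sigma$ and gives the result.

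\smallskip
(2) After a semi-algebraic change of parameter, we can assume that $|\Pi_{V_{\kappa-1}}\gamma(t)|=t$. Then $\lambda_\kappa=1$ and $\Pi_{V_{\kappa-1}}w_1=v_\kappa$. Put $\gamma_\sigma(t):=\gamma(t+i\sigma)$. Since $V_{\kappa-1}$ is complex, we have
$$\Pi_{V_{\kappa-1}}\gamma_\sigma(t)=\Pi_{V_{\kappa-1}}\gamma(t)+i\sigma v_\kappa+o(1).$$
This gives the two asserted properties of $\gamma_\sigma$. If $j\geq\kappa$, it also shows that $\ell\circ\gamma_\sigma=\ell\circ\gamma+O(1)$ is unbounded. If $j<\kappa$, then $\lambda_j>1$ and $\ell$ vanishes on $\C w_\lambda$ for all $\lambda>\lambda_j$. The coefficients of $t^{\lambda_j}$ and $t^{\lambda_j-1}$ in $\ell\circ\gamma_\sigma$ are therefore
$$\ell(w_{\lambda_j})\qquad\text{and}\qquad\sigma\lambda_j\ell(iw_{\lambda_j})+\ell(w_{\lambda_j-1}).$$
They vanish together for at most one $\sigma$. By Lemma \ref{l:Weyl}, the set $\pi(a+i\sigma v_\kappa)+\T_{V_r}$ lies in $\Lambda_X$ for all $\sigma$ outside a countable set. Since $\Lambda_X$ is closed, this holds for every $\sigma$.
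\endproof

When $\kappa=\infty$, we retain from a profile only the complex flag $V_1\subset\cdots\subset V_r$ in $L\cap iL$ and the class of $a$ in $\E/V_r$. We call this a {\it complex profile}. It is a point of an algebraic vector bundle over a flag variety.

\begin{lemma}\label{l:constructible}
For given $r$ and $\kappa\leq r$, the profiles form a semi-algebraic set. For given $r$, the complex profiles form a constructible set.
\end{lemma}
\proof
The existence of a sequence as in \eqref{e:profile} is expressed by a formula of the type ``for every $\epsilon>0$ there is $x\in X$ such that\ldots''. So the first assertion follows from the Tarski-Seidenberg theorem.

For the second one, consider the bundle over the flag variety with fiber
$$\P(\E/V_0\oplus\C)\times\cdots\times\P(\E/V_{r-1}\oplus\C)\times\E/V_r.$$
The images of $X$ in the fibers form a constructible set $\mathcal X$, by Chevalley's theorem. The union $\mathcal X'$ of the closures of the fibers of $\mathcal X$ is constructible too. Indeed, it coincides with $\overline{\mathcal X}$ over a dense Zariski open subset of the base \cite[9.5.3]{EGA}, and we conclude by Noetherian induction on the base. A flag and a class $a$ form a complex profile exactly when the points at infinity of the lines $V_j/V_{j-1}$, together with $a$, define a point of $\mathcal X'$. This is a constructible condition.
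\endproof

\proof[Proof of Theorem \ref{t:closure}]
Divide the profiles with given $r$ and $\kappa\leq r$ into finitely many connected semi-algebraic real analytic manifolds. Divide the complex profiles into finitely many smooth irreducible locally closed varieties. Let $M$ be one of these pieces and let $V$ be the sum of the spaces $V_r(P)$ over $P\in M$. None of these choices involves $\Gamma$ except through $L$.

If $\ell\in\Gamma^*$ does not vanish on $V$, the condition $\ell|_{V_r(P)}=0$ defines a proper analytic subset of $M$. By Baire's theorem, $\T_{V_r(P)}=\T_V$ for a dense set of $P\in M$. Since $\Lambda_X$ is closed, the inclusions of Proposition \ref{p:lower} hold for all $P\in M$ with $\T_V$ in place of $\T_{V_r}$. By Lemma \ref{l:upper}, the translated subgroups obtained in this way, for all pieces $M$, cover $\Lambda_X$. It remains to see that those coming from $M$ form a $q$-family.

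Suppose that $M$ consists of complex profiles. Then $V$ is complex and the points $\Pi_Va$ form a constructible subset of $Z_V$. Let $C$ be its closure. By Lemma \ref{l:dimension}, $(V,C)$ is a $q$-family, and we have $\pi(C)+\T_V\subset\Lambda_X$.

Suppose now that $\kappa\leq r$. The space $W=V\cap iV$ contains $V_{\kappa-1}$. It does not contain $v_\kappa$, because $iv_\kappa\notin L$. Put $v:=\theta_V(v_\kappa)$. Then $iv\notin L$ and $V+\C v=V+\C v_\kappa$. Along the arc $\gamma_\sigma$ of Proposition \ref{p:lower}, we have $|\Pi_Wx|\to\infty$ and
$$\big(\Pi_Vx,\theta_V(x)\big)\to\Phi_{\sigma|\Pi_Wv_\kappa|}(\Pi_Va,v).$$
So the whole orbit of $(\Pi_Va,v)$ lies in $Z_V$, and it meets $Z_V^0$ at one point $c(P)$. We have $G_{V,c(P)}=\pi(a+\C v_\kappa)+\T_V$. The set $C:=c(M)$ is a semi-algebraic subset of $Z_V^0$. By Lemma \ref{l:dimension}, $(V,C)$ is a $q$-family.
\endproof

\section{Decomposition of the volume along arcs}\label{s:arcs}

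Neither $\Gamma$ nor the complex structure plays a role in this section. So $\E$ may be any Euclidean space and $L$ any subspace. Let $S\subset\E$ be a semi-algebraic set of dimension $d\geq1$ and let $\vol$ be its $d$-dimensional Hausdorff measure, which is finite on bounded sets. We assume the following.

\medskip\noindent
{\bf (H)} There is a tube $\E_A$ such that $\vol(S\cap\E_A)=\infty$.

\begin{theorem}\label{t:arcs}
Under (H), there are a rational number $\alpha\geq0$ and an integer $\beta$, with $0\leq\beta\leq d-1$ if $\alpha>0$ and $1\leq\beta\leq d$ if $\alpha=0$, a non-zero measure space $(\Omega,\nu)$, a measurable family of unbounded power arcs $(\gamma_\omega)_{\omega\in\Omega}$ in $S$, and a measurable family of non-zero subspaces $V_\omega\subset L$ taking finitely many values, with the following properties.
\begin{enumerate}
\item[(1)] The arc $\Pi_{V_\omega}\gamma_\omega$ has a limit $a_\omega$, and $\nu\{a_\omega\in\E_A\}<\infty$ for every $A$.
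\item[(2)] Let $\ell$ be a real linear form. For almost every $\omega$ such that $\ell|_{V_\omega}\neq0$, we have $|\ell(\gamma_\omega(t))|\to\infty$.
\item[(3)] Let $h$ be a bounded Borel function on $\E$ vanishing outside a tube. Assume that $h\circ\gamma_\omega$ has a mean $h^*(\omega)$ for almost every $\omega$. Then, with $N(R):=R^\alpha(\log R)^\beta$,
$$\lim_{R\to\infty}\frac1{N(R)}\int_{S\cap B_R}h\,d\vol=\int_\Omega h^*d\nu.$$
\end{enumerate}
\end{theorem}

Taking for $h$ a continuous cut-off function of $\Pi_Lx$, we get for every $A$
\begin{equation}\label{e:tube}
\vol(S\cap\E_A\cap B_R)=O(N(R)).
\end{equation}

The proof needs two lemmas. We use multi-index notation and write $du/u:=\prod du_i/u_i$.

\begin{lemma}\label{l:charts}
There are finitely many maps $f:(0,1)^d\to S$, called charts, each equipped with multi-indices $k\in\Z^d$, $m,m'\in\Z_{\geq0}^d$ and with continuous functions $\varphi,\rho,\rho'$ on $[0,1]^d$, such that
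\begin{enumerate}
\item[(1)] $\varphi>0$ on $[0,1)^d$, and $\vol=\sum_ff_*(\varphi(u)u^{-k}du/u)$;
\item[(2)] $\rho,\rho'>0$ on $[0,1]^d$, $(1+|f|^2)^{1/2}=\rho u^{-m}$ and $(1+|\Pi_Lf|^2)^{1/2}=\rho'u^{-m'}$;
\item[(3)] $u^mf(u)$ is a power series converging near the closed unit polydisc.
\end{enumerate}
\end{lemma}
\proof
Sets of smaller dimension have no volume. So we can assume that the real Zariski closure $Z$ of $S$ is irreducible. Let $x_j$ be orthonormal coordinates on $\E$. Among the $d$-forms $dx_J$, choose one, say $\eta$, which is not zero on $Z$. The volume element of $Z$ is $g^{1/2}|\eta|$, where $g:=\sum_J(dx_J/\eta)^2$ is a rational function.

Consider the functions $g$, $1+|x|^2$, $1+|\Pi_Lx|^2$, the $x_j$, and polynomials whose signs describe $S$. We omit those which vanish identically on $Z$. By Hironaka's theorem \cite{Hi}, there are a smooth projective variety $M$ over $\R$, a birational map $f$ from $M$ to $Z$ and a simple normal crossing divisor $D$ with the following properties. The map $f$ is an isomorphism from $M\setminus D$ onto a Zariski open subset of $Z$, and $D$ contains the zeros and poles of the pull-backs of $\eta$ and of the above functions.

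Near each point of the compact manifold $M(\R)$, there are analytic coordinates $u$, centered at this point, in which $D$ is a union of coordinate hyperplanes. Each of these pull-backs is then a Laurent monomial times a unit. The exponents of $g$, $1+|x|^2$ and $1+|\Pi_Lx|^2$ are even, since these functions are positive. This defines $k,m,m'$, and $m,m'\geq0$ because the last two functions are at least $1$. Each non-zero coordinate of $u^mf$ is a bounded Laurent monomial times a unit, so it is analytic. After a dilation of the coordinates, all the series converge and all the units are non-zero near the closed unit polydisc.

Cover $M(\R)$ by finitely many of the cubes $(-1,1)^d$. Take a continuous partition of unity whose members are positive exactly on these cubes. Each open orthant of a cube is sent by $f$ either into $S$ or into its complement. We keep the orthants of the first type and identify them with $(0,1)^d$ by changes of signs. Property (1) is the change of variables formula.
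\endproof

For $\alpha\geq0$ and an integer $p\geq1$, put $N_p(\tau):=\int_1^\tau t^{\alpha-1}(\log t)^{p-1}dt$ if $\tau\geq1$, and $N_p(\tau):=0$ otherwise. This function is equivalent to $\alpha^{-1}\tau^\alpha(\log\tau)^{p-1}$ if $\alpha>0$, and it equals $p^{-1}(\log\tau)^p$ for $\tau\geq 1$ if $\alpha=0$. In particular, $N_p(\lambda\tau)/N_p(\tau)\to\lambda^\alpha$ for $\lambda>0$.

\begin{lemma}\label{l:weights}
\begin{enumerate}
\item[(1)] For each $\lambda_0>0$ there is a constant $K$ such that $N_p(\lambda R)\leq K\lambda^\alpha N_p(R)$ for $0<\lambda\leq\lambda_0$ and $R\geq2$.
\item[(2)] Let $g$ be a bounded function on $(1,\infty)$ with mean $g^*$. Let $c(t)$ be a positive continuous function with a limit $c_\infty\in(0,\infty)$ at infinity. Then
$$\lim_{R\to\infty}\frac1{N_p(R)}\int_{\{tc(t)\leq R\}}g\,dN_p=c_\infty^{-\alpha}g^*.$$
\end{enumerate}
\end{lemma}
\proof
(1) For $\lambda\leq1$, the substitution $t\mapsto\lambda t$ gives the estimate with $K=1$. For $\lambda\geq1$, we use that $N_p(\lambda_0R)/N_p(R)$ is bounded.

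(2) We have $\int_1^t(g-g^*)=o(t)$, $tN_p'=O(N_p)$, $tN_p''=O(N_p')$ and $N_p\to\infty$ as $t\to\infty$. An integration by parts gives $\int_1^\tau(g-g^*)dN_p=o(N_p(\tau))$. This proves the assertion for $c$ constant. In general, given $\epsilon>0$, the sets $\{tc(t)\leq R\}$ and $\{tc_\infty\leq R\}$ differ only inside a fixed bounded interval and the interval $\{|tc_\infty-R|\leq\epsilon R\}$. We let $R\to\infty$ and then $\epsilon\to0$.
\endproof

\proof[Proof of Theorem \ref{t:arcs}]
{\it Step 1: the exponents.} In a given chart, call an index $i$ {\it free} if $m_i'=0$. By Lemma \ref{l:charts}(2), for each $A$ there is $\epsilon_A>0$ such that
\begin{equation}\label{e:free}
f(u)\in\E_A\quad\Longrightarrow\quad u_i\geq\epsilon_A\ \text{ for every non-free }i.
\end{equation}
If $m_i=0$, then $f$ stays bounded when $u_i\to0$ and the other variables lie in $[1/3,1/2]$. Bounded sets have finite volume, so $k_i<0$ in this case.

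If we had $k_i<0$ for all free indices of all charts, every tube would have finite volume by \eqref{e:free}, contrary to (H). Hence
$$\alpha:=\max\big\{k_i/m_i:\ i\text{ is a free index of some chart and }m_i>0\big\}$$
is a well-defined non-negative rational number. In each chart, let $I$ be the set of free indices with $m_i>0$ and $k_i=\alpha m_i$. Write $u=(u_I,y)$. When a multi-index is applied to $y$, its components in $I$ are omitted. We have $\alpha m_i-k_i>0$ for every free $i\notin I$. Therefore,
\begin{equation}\label{e:finite}
y^{\alpha m-k}\,dy/y\ \text{ has finite mass on }Y_A:=\{y:\ y_i\geq\epsilon_A\text{ for every non-free }i\}.
\end{equation}
Let $e\geq1$ be the largest cardinality of the sets $I$. Put $\beta:=e-1$ if $\alpha>0$ and $\beta:=e$ if $\alpha=0$. Then $N_e/N$ tends to a constant $K_0>0$, and $N_p=o(N)$ for $p<e$.

\smallskip
{\it Step 2: the arcs and Property (3).} We can replace $B_R$ by $\{(1+|x|^2)^{1/2}\leq R\}$, since $N(\sqrt{1+R^2})\sim N(R)$. Assume that $|h|\leq1$ and that $h=0$ outside $\E_A$. We examine the contribution of each chart to the integral of $h$.

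If $I=\varnothing$, this contribution is bounded by a constant times
$$R^\alpha\int_{Y_A\cap\{\rho y^{-m}\leq R\}}\big(y^{-m}/R\big)^\alpha\,y^{\alpha m-k}\,\frac{dy}y.$$
By \eqref{e:finite} and dominated convergence, this is $o(R^\alpha)$ if $\alpha>0$. It is $O(1)$ if $\alpha=0$. So it is $o(N(R))$ in both cases.

Assume that $p:=|I|\geq1$. Consider the simplex $\Delta:=\{s\in\R_{>0}^I:\sum_{i\in I} m_is_i=1\}$. Each $u_I\in(0,1)^I$ can be written in a unique way as $t^{-s}:=(t^{-s_i})_{i\in I}$ with $t>1$ and $s\in\Delta$. For a suitable multiple $ds$ of the Lebesgue measure of $\Delta$ (a point mass if $p=1$), we have
$$u^{-m}=t\,y^{-m}\qquad\text{and}\qquad u^{-k}\frac{du}u=dN_p(t)\,ds\ y^{-k}\frac{dy}y.$$
For $\omega=(s,y)$, define
\begin{equation}\label{e:arc}
\gamma_\omega(t):=f(t^{-s},y).
\end{equation}
The contribution of the chart is
$$\int_{\Delta\times Y_A}\Big[\int_{\{t\rho(t^{-s},y)\leq Ry^m\}}h(\gamma_\omega(t))\,\varphi(t^{-s},y)\,dN_p(t)\Big]ds\ y^{-k}\frac{dy}y.$$
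By Lemma \ref{l:weights}(1), the bracket is bounded by a constant times $y^{\alpha m}N_p(R)$. By \eqref{e:finite}, the contribution is $O(N_p(R))$, which is negligible if $p<e$. If $p=e$ and $h\circ\gamma_\omega$ has mean $h^*(\omega)$, Lemma \ref{l:weights}(2) shows that the bracket divided by $N_e(R)$ tends to $h^*(\omega)\varphi(0,y)\rho(0,y)^{-\alpha}y^{\alpha m}$.

Let $\Omega$ be the disjoint union of the sets $\Delta\times(0,1)^{d-e}$ over the charts with $|I|=e$, and put
$$d\nu:=K_0\,\varphi(0,y)\,\rho(0,y)^{-\alpha}\,y^{\alpha m-k}\,ds\,\frac{dy}y.$$
This measure has a positive density. Property (3) follows by dominated convergence.

\smallskip
{\it Step 3: the spaces $V_\omega$.} In a chart with $|I|=e$, Lemma \ref{l:charts}(3) gives an expansion
$$f(u_I,y)=\sum_{b\in\Z^I,\ b\geq-m_I}u_I^b\,w_b(y),\qquad\text{so that}\qquad\gamma_\omega(t)=\sum_bt^{-b\cdot s}w_b(y).$$
The $w_b$ are analytic on $(0,1)^{d-e}$ and $\sum|w_b(y)|<\infty$. For a given $s$, only finitely many $b$ satisfy $b\cdot s\leq0$. So $\gamma_\omega$ is a power arc. It is unbounded by Lemma \ref{l:charts}(2). Let $U_b$ be the real span of all the values of $w_b$, and define
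$$V_\omega:=\sum_{b\cdot s<0}U_b.$$
This space is not zero, and $\Pi_{V_\omega}\gamma_\omega$ converges. For fixed $y$, the Laurent series $\Pi_Lf(\cdot,y)$ is bounded on $(0,1)^I$, because the indices in $I$ are free. So it has no negative exponent, and hence $V_\omega\subset L$. If $a_\omega\in\E_A$, then $\gamma_\omega(t)\in\E_{A+1}$ for large $t$, and so $y\in Y_{A+1}$. Property (1) now follows from \eqref{e:finite}.

The submodule of $\E\otimes\R[u_I]$ generated by the spaces $u_I^{b+m_I}U_b$ is finitely generated. So there is a finite set $B$ of exponents such that each $U_b$ lies in the sum of the $U_{b'}$ with $b'\in B$ and $b'\leq b$ componentwise. As $b'\leq b$ implies $b'\cdot s\leq b\cdot s$, the sum defining $V_\omega$ can be restricted to $b\in B$. Thus $V_\omega$ takes finitely many values and is measurable in $\omega$.

Finally, let $\ell$ be a linear form. For almost every $s$, the numbers $b\cdot s$ are pairwise distinct. For almost every $y$, we have $\ell(w_b(y))\neq0$ for all $b$ such that $\ell|_{U_b}\neq0$, by analyticity. If $\omega=(s,y)$ has these two properties and $\ell|_{V_\omega}\neq0$, then $\ell\circ\gamma_\omega$ contains a positive power of $t$ with a non-zero coefficient. This proves Property (2).
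\endproof

\section{Equidistribution of algebraic flows}\label{s:measure}

We return to the setting of the Introduction and assume that $\Lambda_X\neq\varnothing$. The goal of this section is to prove Theorem \ref{t:measure}.

The set $X\cap\E_A$ is unbounded for some $A$, so it contains an unbounded semi-algebraic arc. Consider unit balls centered at points of this arc whose norms are successive multiples of $3$. They are disjoint. By Lelong's inequality, the volume of $X$ in each of them is bounded from below by a positive constant. So $\vol(X\cap\E_{A+1}\cap B_R)$ grows at least linearly. In particular, $S:=X$ satisfies (H) with $d=2q$. From now on, we use the objects given by Theorem \ref{t:arcs}.

\begin{proposition}\label{p:convergence}
We have $1\leq\alpha\leq2q$ and $0\leq\beta\leq2q-1$. The measures $\mu_R$ converge to the non-zero Radon measure
\begin{equation}\label{e:mu}
\mu=\int_\Omega\Haar_{V_\omega,a_\omega}\,d\nu(\omega),
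\end{equation}
which is supported by $\Lambda_X$.
\end{proposition}
\proof
Since $\Gamma^*$ is countable, Theorem \ref{t:arcs}(2) shows that Lemma \ref{l:Weyl} applies to $\gamma_\omega$ and $V_\omega$ for almost every $\omega$. Theorem \ref{t:arcs}(3), applied to $h\circ\pi$ with $h\in\mathcal C_c(\T)$, gives the convergence. The measure $\mu$ is not zero, and it is locally finite by Theorem \ref{t:arcs}(1). Its support lies in $\Lambda_X$ by the last assertion of Lemma \ref{l:Weyl}. The above linear lower bound and \eqref{e:tube} give $\alpha\geq1$, hence also the bound on $\beta$. Since $\vol(X\cap B_R)=O(R^{2q})$ and $\mu\neq0$, we have $\alpha\leq2q$.
\endproof

Only compact tori appear in \eqref{e:mu}. We now show that those with $V_\omega$ non-complex assemble into non-compact groups.

\medskip\noindent
{\bf Invariance in an imaginary direction.} Fix a non-complex subspace $V\subset L$ and put $W:=V\cap iV$. We use the notation $\theta_V,\Sigma_V,\Phi_\sigma$ of Section \ref{s:closure}. Define
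$$\Omega_V:=\{\omega:\ V_\omega\subset V,\ V_\omega\not\subset W\}.$$
For almost every $\omega\in\Omega_V$, the power arc $\Pi_W\gamma_\omega$ goes to infinity, by Theorem \ref{t:arcs}(2). So the limit
$$\zeta_V(\omega):=\lim_{t\to\infty}\big(\Pi_V\gamma_\omega(t),\theta_V(\gamma_\omega(t))\big)$$
exists and belongs to $Z_V$. Let $n_V$ be the image of $\nu|_{\Omega_V}$ by $\zeta_V$. By Theorem \ref{t:arcs}(1), it gives a finite mass to each set $\{(a,v):a\in\E_A\}$.

\begin{proposition}\label{p:invariance}
The measure $n_V$ is invariant by the flow $\Phi_\sigma$.
\end{proposition}

We can assume that $\Pi_W$ is unbounded on $X$, since otherwise $n_V=0$. Let $x_j$ be complex orthonormal coordinates on $\E$. By \cite{Hi}, there is a birational morphism $f:\widetilde X\to\overline X$, with $\widetilde X$ smooth and projective, having two properties. First, $F:=\Pi_W\circ f$ extends to a morphism from $\widetilde X$ to $\P(W^\perp\oplus\C)$. Second, a simple normal crossing divisor $D$ contains the zeros and poles of the non-zero functions $x_j\circ f$ and of the non-zero holomorphic $q$-forms $f^*dx_J$. On the manifold $X':=f^{-1}(X)$, the pull-back $\Theta$ of the volume form of $X$ is smooth. It is a constant times $\sum_Jf^*dx_J\wedge\overline{f^*dx_J}$. We denote by $\mathcal L$ the Lie derivative.

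\begin{lemma}\label{l:field}
For each $0<\epsilon<1$, there are constants $M_\epsilon,K_\epsilon>0$ and a smooth real vector field $\xi$ on $X'\cap\{|F|>M_\epsilon\}$ such that
$$\Big|\xi F-i\frac F{|F|}\Big|\leq\epsilon,\qquad|\xi f|\leq K_\epsilon\frac{|f|}{|F|},\qquad|\mathcal L_\xi\Theta|\leq\frac{K_\epsilon}{|F|}\,\Theta.$$
\end{lemma}
\proof
Let $Y\subset D$ be the compact set where $F$ is infinite. Take holomorphic coordinates $z$, centered at a point of $Y$, in which $D$ is a union of coordinate hyperplanes. Since $F$ is a morphism, we have $F=z^{-b}G$ with $b\in\Z_{\geq0}^q\setminus\{0\}$, $G$ holomorphic and $G(0)\neq0$. Choose $j$ with $b_j>0$ and put $\eta:=-b_j^{-1}z_j\,\partial/\partial z_j$. Then
$$\eta F-F=-b_j^{-1}z^{-b}\,z_j\frac{\partial G}{\partial z_j}.$$
So $|\eta F-F|\leq\epsilon|F|$ in a small enough neighborhood of the point.

If $g$ is a Laurent monomial times a unit, then $\eta g=O(|g|)$. This applies to the coordinates of $f$ and to the coefficients $g_J$ of the forms $f^*dx_J$. The form $\Theta$ is a constant times $\sum|g_J|^2$ times the Lebesgue measure, for which $\eta$ has constant divergence. Hence $\eta f=O(|f|)$ and $\mathcal L_\eta\Theta=O(\Theta)$.

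Cover $Y$ by finitely many such neighborhoods, with vector fields $\eta_l$. Let $\chi_l\geq0$ be smooth functions, compactly supported in them, whose sum is $1$ near $Y$. Since $\widetilde X$ is compact, this sum is $1$ on $\{|F|>M_\epsilon\}$ for some $M_\epsilon$. Define
$$\xi:=\xi'+\overline{\xi'}\qquad\text{with}\qquad\xi':=\sum_l\phi_l\eta_l,\quad\phi_l:=\frac{i\chi_l}{|F|}.$$
As $F$ and $f$ are holomorphic, we have $\xi F=\xi'F$ and $\xi f=\xi'f$. The first two estimates follow. For the third one, we use
$$\mathcal L_{\phi_l\eta_l}\Theta=(\eta_l\phi_l)\Theta+\phi_l\mathcal L_{\eta_l}\Theta$$
and the bound $\eta_l\phi_l=O(|F|^{-1})$, which comes from $|\eta_lF|\leq2|F|$.
\endproof

\proof[Proof of Proposition \ref{p:invariance}]
Fix a smooth non-increasing function $\psi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $g\in\mathcal C_c(V^\perp\times W^\perp)$, put
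$$h_M(x):=g\big(\Pi_Vx,\theta_V(x)\big)\big(1-\psi(|\Pi_Wx|/M)\big),\qquad J_{M,R}(g):=\frac1{N(R)}\int_Xh_M(x)\,\psi(|x|/R)\,d\vol.$$
The function $h_M$ is bounded and continuous, depends only on $\Pi_Wx$, and vanishes outside a tube $\E_A$ independent of $M$. We first show that
\begin{equation}\label{e:double}
\lim_{M\to\infty}\lim_{R\to\infty}J_{M,R}(g)=K_\psi\int g\,dn_V,\qquad\text{where }K_\psi:=-\int_1^2\lambda^\alpha\psi'(\lambda)d\lambda>0.
\end{equation}

For almost every $\omega$, the function $h_M\circ\gamma_\omega$ has a limit $h_M^*(\omega)$. If $V_\omega\not\subset V$, this limit is $0$ because $\Pi_V\gamma_\omega$ goes to infinity. If $\omega\in\Omega_V$, it is $g(\zeta_V(\omega))$. If $V_\omega\subset W$, it is $h_M(a_\omega)$. The function $\psi(|x|/R)$ is the average of the indicator functions of the balls $B_{\lambda R}$ with respect to $-\psi'(\lambda)d\lambda$. So Theorem \ref{t:arcs}(3) gives $\lim_RJ_{M,R}(g)=K_\psi\int h_M^*d\nu$. As $M\to\infty$, the contribution of $\{V_\omega\subset W\}$ tends to $0$, by dominated convergence and Theorem \ref{t:arcs}(1). This proves \eqref{e:double}.

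Assume now that $g$ is smooth, and let $\dot g$ be its derivative along the flow. Let $\xi$ be as in Lemma \ref{l:field} and take $M>M_\epsilon$. The function
$$H:=g\big(\Pi_VF,F/|F|\big)\,\big(1-\psi(|F|/M)\big)\,\psi(|f|/R)$$
is smooth, with compact support in the domain of $\xi$. By Stokes' formula,
\begin{equation}\label{e:Stokes}
\int_{X'}(\xi H)\,\Theta=-\int_{X'}H\,\mathcal L_\xi\Theta.
\end{equation}
On the support of $H$, we have $|F|\geq M$, $|f|\leq2R$ and $f\in\E_A$. By Lemma \ref{l:field}, the derivatives along $\xi$ of $F/|F|$, $\psi(|F|/M)$ and $\psi(|f|/R)$ are $O((1+K_\epsilon)/M)$ there. Also, $\xi(\Pi_VF)$ differs from $\Pi_V(iF/|F|)$ by at most $\epsilon$. So \eqref{e:Stokes} gives
$$|J_{M,R}(\dot g)|\leq K\Big(\epsilon+\frac{1+K_\epsilon}M\Big)\frac{\vol(X\cap\E_A\cap B_{2R})}{N(R)},$$
where $K$ depends only on $g$ and $\psi$. The last quotient is bounded by \eqref{e:tube}. We let $R\to\infty$, then $M\to\infty$, and finally $\epsilon\to0$. By \eqref{e:double}, we obtain $\int\dot g\,dn_V=0$. Applied to $g\circ\Phi_\sigma$, this shows that $\int g\circ\Phi_\sigma\,dn_V$ does not depend on $\sigma$.
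\endproof

The measure $n_V$ also counts arcs whose space $V_\omega$ is smaller than $V$. We need to remove them. Let $n_V'$ be the image by $\zeta_V$ of the restriction of $\nu$ to $\{V_\omega=V\}$.

\begin{lemma}\label{l:product}
In the identification $\Sigma_V\simeq\Sigma_V^0\times\R$, we have $n_V'=\nu_V\otimes d\sigma$, where $\nu_V$ is a positive measure carried by $Z_V^0$.
\end{lemma}
\proof
The invariant Radon measures on $\Sigma_V$ are exactly the products of a Radon measure on $\Sigma_V^0$ with $d\sigma$. We argue by induction on $\dim V$.

The difference $n_V-n_V'$ is a finite sum of images by $\zeta_V$ of measures $\nu|_{\{V_\omega=U\}}$, with $U\subsetneq V$ and $U\not\subset W$. Such a space $U$ is not complex, so the induction hypothesis applies to it. Thus, for almost every $\omega$ with $V_\omega=U$, the point $\zeta_U(\omega)=(a,v)$ satisfies $iv\notin L$. In particular, $v\notin W$. Since $U\cap iU\subset W$, it follows that
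$$\zeta_V(\omega)=\Psi(a,v):=\big(\Pi_Va,\theta_V(v)\big).$$
We have $\Pi_V(iv)=|\Pi_Wv|\,\Pi_V(i\theta_V(v))$, and hence $\Psi(\Phi_\sigma(a,v))=\Phi_{\sigma|\Pi_Wv|}(\Psi(a,v))$. So $\Psi$ sends the measure $d\sigma$ on an orbit to a multiple of the measure $d\sigma$ on an orbit. Therefore, $\Psi_*n_U'$ is invariant. By Proposition \ref{p:invariance}, $n_V'$ is invariant too, and it has the form $\nu_V\otimes d\sigma$.

The set $\{(a,v)\in\Sigma_V:iv\in L,\ a\in\E_A\}$ is a union of orbits and has a finite mass for $n_V'$. This mass must then be zero. As $A$ is arbitrary, we get $iv\notin L$ almost everywhere. Finally, the support of $n_V'$ is a union of orbits and lies in the closed set $Z_V$. So $\nu_V$ is carried by $Z_V^0$.
\endproof

\proof[End of the proof of Theorem \ref{t:measure}]
Split the integral \eqref{e:mu} according to the finitely many values $V$ of $V_\omega$. If $V$ is complex, the corresponding points $a_\omega$ belong to $Z_V$. We obtain the term $\int_{Z_V}\Haar_{V,c}\,d\nu_V(c)$, where $\nu_V$ is the image of $\nu|_{\{V_\omega=V\}}$ by $\omega\mapsto a_\omega$. If $V$ is not complex, $a_\omega$ is the first component of $\zeta_V(\omega)$. By Lemma \ref{l:product}, we obtain the term
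$$\int_{Z_V^0}\Big(\int_\R\Haar_{V,a+i\sigma v}\,d\sigma\Big)d\nu_V(a,v)=\int_{Z_V^0}\Haar_{V,c}\,d\nu_V(c).$$
By Lemma \ref{l:dimension}, these are integrals over $q$-families. The objects of Theorem \ref{t:arcs}, and hence the measures $\nu_V$, were constructed without using $\Gamma$ except through $L$. Together with Proposition \ref{p:convergence}, this proves the theorem.
\endproof

\section{Flows in a compact torus and examples}\label{s:examples}

In this section, we prove Theorem \ref{t:compact} and we discuss the sharpness of Theorems \ref{t:closure} and \ref{t:measure}.

\proof[Proof of Theorem \ref{t:compact}]
The volume form of $X$ is proportional to $\omega_0^q$, where $\omega_0:=\frac i{2\pi}\partial\overline\partial|x|^2$. We use the classical relations
\begin{equation}\label{e:degree}
\lim_{R\to\infty}R^{-2q}\int_{X\cap B_R}\omega_0^q=\deg X=\sum_jd_j\int_{D_j}f^*\omega_\FS^{q-1}.
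\end{equation}
Since $\widehat X$ is normal, it is smooth at a generic point of $D_j$. Near such a point, there are coordinates $(z,y)\in\C\times\C^{q-1}$ in which $D_j=\{z=0\}$ and, with $d:=d_j$,
$$f(z,y)=\sum_{k\geq-d}z^kw_k(y),\qquad w_{-d}(y)\neq0.$$
The space $V_j$ is the complex span of the values of the $w_k$ with $k<0$, and $r_j=\Pi_{V_j}w_0$. If $\ell\in\Gamma^*$ does not vanish on $V_j$, one of the real analytic functions $\ell(e^{ik\vartheta}w_k(y))$, $k<0$, is not identically zero. So for almost every $(\vartheta,y)$, Lemma \ref{l:Weyl} applies to the arc $t\mapsto f(e^{i\vartheta}/t,y)$, with the measure $\Haar_{V_j,r_j(y)}$.

Put $\phi:=\log|f|^2$. We have $f^*\omega_0=|f|^2\frac i{2\pi}(\partial\overline\partial\phi+\partial\phi\wedge\overline\partial\phi)$ outside $D_j$. The forms $\partial\phi+d\,dz/z$ and $\frac i{2\pi}\partial\overline\partial\phi$ extend smoothly across $D_j$, and the second one restricts to $f^*\omega_\FS$ on $D_j$. With $z=e^{i\vartheta}/t$, the measure $f^*\omega_0^q$ is therefore
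$$\frac{qd^2}\pi\,|w_{-d}(y)|^{2q}\,t^{2qd-1}dt\,d\vartheta\ (f^*\omega_\FS^{q-1})(y)+O(t^{2qd-2})\,dt\,d\vartheta\,d\mathrm{Leb}(y).$$
Let $h\in\mathcal C(\T)$ and let $\chi$ be a continuous function with compact support in the chart. Since $|f|\sim t^d|w_{-d}(y)|$, Lemma \ref{l:weights}(2), used with exponent $2qd$, $p=1$ and radius $R^{1/d}$, and dominated convergence give
\begin{equation}\label{e:local}
R^{-2q}\int_{|f|\leq R}\chi\cdot(h\circ\pi\circ f)\,f^*\omega_0^q\ \longrightarrow\ d_j\int_{D_j}\chi\,\langle\Haar_{V_j,r_j(y)},h\rangle\,f^*\omega_\FS^{q-1}.
\end{equation}

Given $\epsilon>0$, choose finitely many such functions $\chi\geq0$, with sum at most $1$, so that the right-hand sides of \eqref{e:local} for $h=1$ add up to more than $\deg X-\epsilon$. By \eqref{e:degree}, the mass which is not accounted for is at most $2\epsilon R^{2q}$ for $R$ large. Adding up \eqref{e:local} and letting $\epsilon\to0$, we get the formula in the theorem.

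Consider now $X=\{z_1=z_2z_3\}$ with the standard metric and $\Gamma=\Z[i]^3$. Then $\overline X$ is a smooth quadric, with two reduced lines at infinity. Along one of them, $z_3=z_1/z_2$ has no pole and restricts to the standard coordinate of this line, and $V_j=\C^2\times\{0\}$. The other line is obtained by exchanging $z_2$ and $z_3$. So the limit measure is absolutely continuous, with a density proportional to $g(z_2)+g(z_3)$, where
$$g(z):=\sum_{b\in\Z[i]}\big(1+|z+b|^2\big)^{-2}.$$
The function $(1+|z|^2)^{-2}=\int_0^\infty se^{-s}e^{-s|z|^2}ds$ has a positive Fourier transform. So all Fourier coefficients of $g$ are positive, and the density is not constant. On the other hand, the absolutely continuous part of a finite combination of Haar measures of translated sub-tori has a constant density.
\endproof

\noindent
{\bf The number of parameters.} Let $Y$ be the product of $q-1$ copies of the hyperbola $\{z_1z_2=1\}$. Take $X:=\C\times Y$ and $\Gamma:=\Z\times\{0\}$. Then $\Lambda_X=(\C/\Z)\times Y$. Since $Y$ contains no real line, a translated connected Lie subgroup contained in $\Lambda_X$ projects to a single point of $Y$. So $2q-2$ real parameters are needed in Theorem \ref{t:closure}.

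\medskip\noindent
{\bf The subgroups have to vary.} Let $Q(z):=z_1^2+z_2^2-z_3^2$ and let $Q(\cdot,\cdot)$ be the associated bilinear form. Take $X:=\{Q=0\}\subset\C^3$ and $\Gamma:=\Z^3$, so that $q=2$ and $\T=(\R/\Z)^3\times i\R^3$. Put $Y:=\{y\in\R^3:Q(y)\geq0\}$.

\medskip\noindent
{\bf Claim.} We have $\Lambda_X=(\R/\Z)^3\times iY$. This set is not a finite union of sets $\pi(C_j)+H_j$, with $H_j$ a connected closed subgroup and $C_j$ semi-algebraic of dimension at most $2$.

\proof[Proof of the claim]
A point $x+iy$ is in $X$ if and only if $Q(x)=Q(y)$ and $Q(x,y)=0$. If $Q(y)<0$, then $Q$ is positive definite on the $Q$-orthogonal plane of $y$, and there is no solution $x$. This gives one inclusion.

Let $Q(y)>0$. The $Q$-orthogonal plane of $y$ has a basis of isotropic vectors $v_\vartheta=(\cos\vartheta,\sin\vartheta,1)$ and $v'$ with $2Q(v_\vartheta,v')=1$. The arc $tv_\vartheta+iy+t^{-1}Q(y)v'$ lies in $X$. For all but countably many $\vartheta$, the coordinates of $v_\vartheta$ are linearly independent over $\mathbb Q$, and Lemma \ref{l:Weyl} gives $(\R/\Z)^3\times\{iy\}\subset\Lambda_X$. The planes $\{Q(v_\vartheta,\cdot)=0\}$ vary continuously with $\vartheta$, so the points $y$ obtained in this way are dense in $Y$. The other inclusion follows.

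Suppose that a decomposition as in the claim exists, and project it to $Y$. The group $H_j$ projects to a linear subspace. The terms for which this subspace is zero have nowhere dense images, and $Y$ is the closure of its interior. Hence there are finitely many non-zero vectors $w$ such that each $y\in Y$ lies on one of the lines $y+\R w$, this line being contained in $Y$. If $Q(y)=0$, this forces $Q(y,w)=0$. For each $w$, the last condition holds on at most two generators of the real cone $\{Q=0\}$. This is a contradiction.
\endproof

\noindent
{\bf The exponents.} By Theorem \ref{t:measure}, $\vol(X\cap\E_A\cap B_R)$ is comparable to $R^\alpha(\log R)^\beta$ for $A$ large. Let $X$ be the image of $z\mapsto(z^d,z^e)$, where $d\geq1$ and $0\leq e\leq d$, and take $\Gamma:=\Z[i]\times\Z$. On a large circle $|z|=t$, the condition $|\mathrm{Im}\,z^e|\leq A$ defines a set of angles of measure comparable to $t^{-e}$. So the volume is comparable to $\int_1^{R^{1/d}}t^{2d-e-1}dt$, and $\alpha=2-e/d$. Multiplying $X$ and $\E$ by $\C$, and $\Gamma$ by $\{0\}$, $\Z$ or $\Z[i]$, adds $0$, $1$ or $2$ to $\alpha$. Thus every rational number in $[1,2q]$ occurs in dimension $q$.

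Finally, take $X:=\{z_1z_2=z_3z_4\}\subset\C^4$ and $\Gamma:=\Z[i]^3\times\{0\}$. In the coordinates $(z_1,z_2,z_4)$, the volume of $X$ has density $|z|^2/|z_4|^2$. Fix $z_4$ with $0<|z_4|\leq A$ and integrate over $|z_1|,|z_2|,|z_3|\leq R$. The terms $|z_1|^2$, $|z_2|^2$ and $|z_4|^2$ of $|z|^2$ contribute $O(R^4)$, uniformly in $z_4$. With $z_3$ as a variable instead of $z_2$, the term $|z_3|^2$ contributes
$$\frac\pi2R^4\int_{|z_1|\leq R}\min\big(1,|z_1/z_4|\big)^4\,\frac{d\mathrm{Leb}(z_1)}{|z_1|^2}=\pi^2R^4\Big(\log\frac R{|z_4|}+\frac14\Big).$$
So $(\alpha,\beta)=(4,1)$ in this example.

\section{Semi-algebraic flows in homogeneous spaces}\label{s:unipotent}

Theorem \ref{t:arcs} reduces equidistribution problems for semi-algebraic sets to the case of arcs. For instance, the proof of \eqref{e:mu} works for any real semi-algebraic set satisfying (H) and any discrete subgroup spanning $L$. We end with a non-commutative statement. Earlier results of this type concern polynomial maps \cite{Sh} and definable curves \cite{PS2,BSX}.

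Let $G\subset\mathrm{SL}_n(\R)$ be a connected closed subgroup and let $\Gamma$ be a lattice in $G$. A probability measure on $G/\Gamma$ is {\it homogeneous} if it is the $H$-invariant probability measure on a closed orbit of a closed subgroup $H$. Let $U\subset G$ be a connected Lie subgroup consisting of unipotent matrices. Volumes and balls are taken in the Euclidean space of $n\times n$ matrices.

\begin{theorem}\label{t:unipotent}
Let $S\subset U$ be a semi-algebraic set of dimension $d\geq1$ with infinite $d$-dimensional volume. As $R\to\infty$, the image in $G/\Gamma$ of the normalized volume of $S\cap B_R$ converges weakly to a probability measure, which is an average of homogeneous measures.
\end{theorem}

This includes compact nilmanifolds, for which $G=U$. The proof relies on the following case of the main theorem of Bersudsky-Shah-Xing \cite{BSX}, which is not used elsewhere in this paper. {\it If $\gamma:[0,\infty)\to U$ is continuous and definable in a polynomially bounded o-minimal structure, then there is a homogeneous measure $\Haar_\gamma$ such that $t\mapsto h(\gamma(t)\Gamma)$ has mean $\langle\Haar_\gamma,h\rangle$ for every $h\in\mathcal C_c(G/\Gamma)$.} As these authors observe, their non-contraction hypothesis always holds in a unipotent group.

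\proof[Proof of Theorem \ref{t:unipotent}]
Apply Theorem \ref{t:arcs} with $L=\E$ the space of matrices. Every tube is then equal to $\E$, so $0<\nu(\Omega)<\infty$. Taking $h=1$, we get $\vol(S\cap B_R)\sim\nu(\Omega)N(R)$. By \eqref{e:arc} and Lemma \ref{l:charts}(3), each arc $\gamma_\omega$ is definable in the real field with restricted analytic functions and real powers. This structure is o-minimal and polynomially bounded \cite{Mi}. So the above result applies to $t\mapsto\gamma_\omega(t+2)$. By Theorem \ref{t:arcs}(3), the measures in the statement converge to $\nu(\Omega)^{-1}\int_\Omega\Haar_{\gamma_\omega}d\nu(\omega)$.
\endproof

\end{document}
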